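\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{\textbf{The Minimum Distance of Hierarchical\\ Quantum Tamo--Barg Codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum Tamo--Barg codes are explicit quantum locally recoverable codes of length $N$ over an alphabet of size $N+1$. Guruswami, Kshirsagar and Trivedi extended them to $h$ nested levels of locality $(r_1,\delta_1),\dots,(r_h,\delta_h)$. Outside finitely many characteristics, they proved that these codes have relative distance $\Omega((1-R)/\delta_1^h)-O(\delta_1/r_h)$ at rate $R$, and they asked for a better analysis.

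We prove that the relative distance is at least $(1-R)/4-\delta_1/r_h$, in every characteristic and for every number of levels. The constant $1/4$ is optimal. When the largest repair groups have even size, we give a matching upper bound under mild conditions, and this upper bound survives folding. The exact form of our lower bound is attained, up to an additive constant, by infinite families of codes. We also prove that, at every rate, the distance is at least an absolute constant times that of the underlying Reed--Solomon code. For one level the optimal such constant is $1/3$.
\end{abstract}

\tableofcontents

\section{Motivation and Contributions}

\subsection{Introduction}

A storage code should repair a few lost symbols cheaply, and it should also survive a rare large failure. Locally recoverable codes \cite{GHSY} meet the first demand with small repair groups and the second with a large minimum distance. In an $(r,\delta)$ code \cite{KPLK}, a group of size $r+\delta-1$ repairs $\delta-1$ erasures. In a hierarchical code \cite{SAK}, such groups are nested. The classical constructions of Tamo and Barg \cite{TB}, and their hierarchical versions \cite{BBV}, are subcodes of Reed--Solomon codes, so their distance follows from a degree count.

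This count is not available for the quantum Tamo--Barg (QTB) codes of Golowich and Guruswami \cite{GG}. The CSS condition forces polynomials of almost full degree into the code. For $\delta=2$ and groups of prime size, \cite{GG} proves a Johnson-type distance bound. Sharma, Ramkumar and Tamo \cite{SRT} treat related codes with $\delta=2$ without the primality assumption.

Quantum $(r,\delta)$ locality was defined in \cite{GHMM}. Guruswami, Kshirsagar and Trivedi \cite{GKT} then constructed $(r,\delta)$ and hierarchical QTB codes. Their distance bounds \cite[Theorems 5.10 and 6.9]{GKT} lose a factor of about $\delta_l$ at each level $l$, and they exclude finitely many characteristics. The first open problem of \cite{GKT} asks for a better argument. Later work includes Singleton-like bounds \cite{MS}, optimal impure codes for special parameters \cite{LLLL}, and entanglement-assisted variants \cite{KMS}. We know of no improvement of the distance bounds of \cite{GKT}.

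In this paper we remove both the loss at each level and the restriction on the characteristic, and we show that the resulting bound is tight.

\subsection{Main Contributions}

An $h$-level QTB code over $\F_q$ has length $N=q-1$, group sizes $n_l=r_l+\delta_l-1$ with $n_h\mid\dots\mid n_1\mid N$, and a degree parameter $\ell$. Section~\ref{sec:codes} recalls the definition. We write $d$ for the distance, $\rho=d/N$ for the relative distance, and $R$ for the rate. The natural benchmark for $d$ is
\[
L:=q-\ell,
\]
the distance of the Reed--Solomon code of dimension $\ell$. It is close to $(1-R)N/2$ when $\delta_1/n_h$ is small.

\begin{theorem}[restatement of Theorems~\ref{thm:one}, \ref{thm:add} and \ref{thm:mult}]\label{thm:main}
Every $h$-level QTB code satisfies
\[
d\ \ge\ \max\left\{\frac12\Big(L-\frac{(\delta_1-2)N}{n_h}\Big),\ \frac{L}{14}\right\}
\qquad\text{and}\qquad
\rho\ \ge\ \frac{1-R}{4}-\frac{\delta_1}{n_h}.
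\]
For $h=1$, the term $L/14$ can be replaced by $\frac{\delta}{3\delta-2}L$, which exceeds $L/3$.
\end{theorem}

Table~\ref{tab} compares these results with \cite{GKT}. Whenever $\delta_1\ge3$, Theorems~\ref{thm:one} and \ref{thm:add} strictly improve the bounds proved there for unfolded codes (Remark~\ref{rem:compare}).

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
Code & Quantity & Lower bound in \cite{GKT} & Lower bound here\\
\hline
$(r,\delta)$ QTB & $\rho$ & $\Omega\big(\frac{1-R}{\delta}\big)-O\big(\frac{\delta}{r}\big)$ & $\frac{1-R}{4}-\frac{\delta}{r}$\\
\hline
$h$-level QTB & $\rho$ & $\Omega\big(\frac{1-R}{\delta_1^h}\big)-O\big(\frac{\delta_1}{r_h}\big)$ & $\frac{1-R}{4}-\frac{\delta_1}{r_h}$\\
\hline
$(r,\delta)$ QTB & $d/L$ & $\Omega(1/\delta)$ & $1/3$\\
\hline
$h$-level QTB & $d/L$ & decays exponentially in $h$ & $1/14$\\
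\hline
\end{tabular}
\caption{Distance bounds. The constants $1/4$ and $1/3$ cannot be increased.}
\label{tab}
\end{table}

\subsection{Distance of QTB codes}

The main tool is a root count for polynomials whose high-degree terms lie in a few consecutive residue classes. Let $\Omega_n$ be the group of $n$th roots of unity in $\F_q$.

\begin{theorem}[informal restatement of Theorem~\ref{thm:gap}]
Suppose that all exponents $\ge\ell$ of $f$ lie in $\{1,\dots,a\}+n\Z$, but that some exponent of $f$ does not. If $f$ has weight $w$ and is nonzero on $\mu$ cosets of $\Omega_n$, then $L\le 2w+(a-1)\mu$.
\end{theorem}

\begin{proof}[Proof idea]
The proof in \cite{GKT} combines $a+1$ rotations $f(\tau X)$ to cancel the high-degree terms, which multiplies the weight by up to $a+1$. We use $2t+a-1$ rotations to cancel these terms in $t$ multiples of $f$ at once. A determinant then gives a loss of only $(2t+a-1)/t$. We take $t$ as large as possible subject to the determinant being nonzero, so no non-vanishing theorem is needed. The linear dependence at $t+1$ forces every coset to have either weight at most $t$ or large weight, and this gives the stated bound.
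\end{proof}

Counting roots of a determinant through its rank drops is the method of \cite{GG,GKT} for folded codes. Our determinant is of Berlekamp--Welch type, and the argument is close to the bivariate test of Polishchuk and Spielman \cite{PS}. The threshold $L/2$ also appears, for similar reasons, in proximity gaps for Reed--Solomon codes \cite{BCIKS,BCHKS}. Cyclic codes whose zeros form an interval with periodic gaps were studied by another method in \cite{ZB}.

\subsection{Distance of hierarchical QTB codes}

The first term in Theorem~\ref{thm:main} comes from applying the root count once, with $n=n_h$ and $a=\delta_1-1$. It is useless at very high rates, where $L$ is smaller than $(\delta_1-2)N/n_h$.

The bound $L/14$ needs a second idea. A word of low weight determines a rational function in two variables whose poles cover its support. Resultants show, one level at a time, that the poles are invariant under $\Omega_{n_h},\dots,\Omega_{n_1}$. The invariance is exact, so no loss accumulates. At the top level it yields a contradiction.

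\subsection{Upper bounds and folded codes}

Section~\ref{sec:upper} constructs logical operators of low weight, with the following consequences.
\begin{enumerate}
\item If $n_1$ is even then, under mild conditions, $\rho\le(1-R)/4+o(1)$ as $N\to\infty$. This holds over every admissible field and for every fixed folding parameter (Theorem~\ref{thm:even}).
\item The first term in Theorem~\ref{thm:main} is attained up to an additive constant by infinite families with one level and with two levels (Propositions~\ref{prop:tight1} and \ref{prop:tight2}). The one-level families also show that $1/3$ is optimal.
\item Even for large groups of prime size, the coefficient $1/2$ of $L$ cannot be increased uniformly in $\delta$. In particular, the Johnson-type bound of \cite{GG} does not extend to all $\delta$ and all fields (Proposition~\ref{prop:prime}).
\end{enumerate}

\subsection{Use of AI}

This paper, including its proofs, was written by an AI system. No proof relies on a computer calculation, and the proofs have not been formally verified.

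\subsection{Open problems}
\begin{enumerate}
\item What is the infimum of $d/L$ over all hierarchical QTB codes? We place it in $[1/14,1/4]$. For one level and a fixed $\delta$, we place it in $[\frac{\delta}{3\delta-2},\frac{\delta+1}{3\delta}]$.
\item Can one decode in polynomial time up to half of the new bounds?
\item Is the distance larger when both $q$ and the group size are prime?
\end{enumerate}

\section{Preliminaries}

We identify a function on $\F_q^*$ with the polynomial $f=\sum_e f_eX^e$ of degree less than $N=q-1$ that represents it. An \emph{exponent} of $f$ is an $e$ with $f_e\ne0$. The Hamming weight of $f$ is $|f|$. A nonzero polynomial of degree less than $\ell$ has weight at least $N-(\ell-1)=L$.

\subsection{Quantum Tamo--Barg codes}\label{sec:codes}

Fix integers $r_1\ge\dots\ge r_h\ge\delta_1\ge\dots\ge\delta_h\ge2$ such that the numbers $n_l=r_l+\delta_l-1$ satisfy $n_h\mid\dots\mid n_1\mid N$. Fix an integer $\ell$ with $q/2\le\ell\le q-1$. Put
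\[
S_{l,+}=\{1,\dots,\delta_l-1\}+n_l\Z,\qquad S_+=\bigcup_{l=1}^hS_{l,+},\qquad S_-=-S_+.
\]
The sets $S_+$ and $S_-$ are disjoint \cite[Lemma 6.2]{GKT}. Let $C$ consist of the words that have no exponent in $S_-$ and whose exponents $\ge\ell$ all lie in $S_+$. The \emph{$h$-level QTB code} is $\mathrm{CSS}(C,C)$ \cite[Definition 6.1]{GKT}. For $h=1$ it is the $(r,\delta)$ QTB code. Its distance $d$ is the least weight of a word of $C\setminus C^\perp$.

\begin{lemma}[{\cite[Lemmas 6.3 and 6.4]{GKT}}]\label{lem:dual}
The dual $C^\perp$ consists of the words of $C$ whose exponents all lie in $S_+\cup\{1,\dots,L-1\}$. The quantum dimension is
\[
RN=1+|\{e: L\le e\le N-L,\ e\notin S_+\cup S_-\}|.
\]
\end{lemma}

We have $S_+\subseteq\{1,\dots,\delta_1-1\}+n_h\Z$. So at most $2(\delta_1-1)N/n_h$ integers in $[0,N)$ lie in $S_+\cup S_-$, and
\begin{equation}\label{eq:rate}
\frac{1-R}{2}-\frac{\delta_1-1}{n_h}\ \le\ \frac{L-1}{N}\ \le\ \frac{1-R}{2}.
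\end{equation}

Let $\xi$ generate $\F_q^*$ and let $s\mid N/n_1$. The \emph{folded} code \cite[Definition 8.1]{GKT} treats each block $\{\xi^{is},\dots,\xi^{is+s-1}\}$ as one position. Its distance $d_s$ is the least number of nonzero blocks of a word of $C\setminus C^\perp$. Its rate is $R$, and its relative distance $\rho_s=sd_s/N$ is at least $\rho$. The case $s=1$ is the unfolded code.

\begin{lemma}\label{lem:local}
Let $f\in C\setminus C^\perp$.
\begin{enumerate}
\item On each coset of $\Omega_{n_l}$, the word $f$ is zero or has weight at least $\delta_l$.
\item The word $f$ is nonzero on at least $L/(2n_h)$ cosets of $\Omega_{n_h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f$ has no exponent in $S_-$, the function $\tau\mapsto f(\tau x)$ on $\Omega_{n_l}$ is a polynomial of degree at most $n_l-\delta_l$. This proves the first claim.

Put $n=n_h$. By Lemma~\ref{lem:dual}, $f$ has an exponent $e\notin S_+$. Choose $i\in\{1,\dots,n\}$ with $i\equiv e\pmod n$. The polynomial $u(X)=\frac1n\sum_{\tau\in\Omega_n}\tau^{-i}f(\tau X)$ consists of the terms of $f$ with exponent $\equiv i\pmod n$. It vanishes on every coset of $\Omega_n$ on which $f$ vanishes. So it suffices to show that $|u|\ge L/2$.

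If $i\ge\delta_1$, no exponent of $u$ lies in $S_+$. Then $\deg u<\ell$ and $|u|\ge L$. Otherwise, let $l$ be the largest index with $\delta_l>i$. An integer $\equiv i\pmod n$ lies in $S_+$ exactly when it is $\equiv i\pmod{n_l}$. If $\gamma$ generates $\Omega_{n_l}$, then $u(\gamma X)-\gamma^iu(X)$ is therefore nonzero of degree less than $\ell$. Hence $2|u|\ge L$.
\end{proof}

\subsection{Determinants and resultants}

We regard $\F_q(T,X)$ as a subfield of the Laurent series field $\F_q(T)((X^{-1}))$. The symbol $O(X^c)$ denotes a series with no power of $X$ above $c$. The \emph{polynomial part} of a series consists of its terms with nonnegative powers of $X$. The \emph{denominator} of a rational function is its denominator in lowest terms over $\F_q[T,X]$. We use three elementary facts.

\begin{itemize}
\item[(F1)] If $M(X)$ is a square matrix over $\F_q[X]$ and $M(x)$ has corank $c$, then $(X-x)^c$ divides $\det M$. Indeed, constant column operations make $c$ columns vanish at $x$.
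\item[(F2)] A rational function that is $O(X^{-c})$, and whose denominator has $X$-degree less than $c$, is zero.
\item[(F3)] For reals $u>0$ and $v\ge0$, any set of at most $uv$ points of $\F_q^2$ lies in the zero set of a nonzero polynomial with $\deg_T<u$ and $\deg_X\le v$. Indeed, there are more than $uv$ such monomials.
\end{itemize}

Call an irreducible polynomial in $\F_q[T,X]$ \emph{proper} if it involves $T$. Its \emph{slope} is $\deg_X/\deg_T$. The next lemma is the resultant argument of \cite{PS}, applied at $X=\infty$.

\begin{lemma}\label{lem:res}
Let $H$ be a series whose coefficients are polynomials in $T$ of degree less than $b$. Suppose that $H=\Phi+O(X^{-L})$ for a rational function $\Phi$ whose denominator has $X$-degree $D<L$. Suppose also that this denominator has a proper factor, and that all its proper factors have slope at most $\eta$. Then
\[
L\le 2D+(b-1)\eta.
\]
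\end{lemma}

\begin{proof}
Write $\Phi=P/(V\Gamma)$ in lowest terms, where $V\in\F_q[X]$ and $\Gamma$ is a product of proper factors. Put $t=\deg_T\Gamma\ge1$ and $D'=\deg_X\Gamma$. Then $D'\le\min\{D,\eta t\}$. We have $P-\Gamma VH=O(X^{D-L})$. So $P$ is the polynomial part of $\Gamma VH$, and $\deg_TP\le t+b-1$.

Form the square matrix whose rows are the coefficient vectors, with respect to $T$, of $T^j\Gamma$ for $0\le j<t+b-1$ and of $T^iP$ for $0\le i<t$. The polynomials $P$ and $\Gamma$ are coprime in $\F_q(X)[T]$, so the determinant is a nonzero element of $\F_q[X]$.

Each $T^i\Gamma VH$ is a linear combination of the rows $T^j\Gamma$. We may therefore replace $P$ by $P-\Gamma VH$ without changing the determinant. Comparing degrees in $X$ gives $0\le(t+b-1)D'+t(D-L)$. Hence $L\le D+D'+(b-1)D'/t$.
\end{proof}

\section{\texorpdfstring{$(r,\delta)$}{(r,delta)} Quantum Tamo--Barg codes}

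\subsection{A root count with periodic exceptions}

\begin{theorem}\label{thm:gap}
Let $n\mid N$ and $1\le a<n$. Let $f=g+p$, where every exponent of $p$, and no exponent of $g$, lies in $\{1,\dots,a\}+n\Z$. Assume that $g\neq0$ and $\deg g<\ell$. If $f$ is nonzero on exactly $\mu$ cosets of $\Omega_n$, then
\[
L\le 2|f|+(a-1)\mu.
\]
\end{theorem}

\begin{proof}
For $t\ge1$, let $\mathcal F_t$ be the following family of $2t+a-1$ vectors in $\F_q(X)^{\Omega_n}$:
\[
\big(\tau^ig(\tau X)\big)_{\tau\in\Omega_n}\quad(0\le i<t),
\qquad
\big(\tau^j\big)_{\tau\in\Omega_n}\quad(1\le j\le t+a-1).
\]
The vectors $(\tau^j)_\tau$ with $1\le j\le n$ form a basis. In this basis, the $j$th coordinate of $(g(\tau X))_\tau$ is the part of $g$ with exponents $\equiv j\pmod n$. It is nonzero for some $j>a$, so $\mathcal F_1$ is linearly independent. Let $t$ be the largest integer for which $\mathcal F_t$ is independent, and put $\nu=2t+a-1$. Then $\nu\le n$. For a coset $A$ of $\Omega_n$, let $w_A$ be the weight of $f$ on $A$.

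\medskip\noindent\textbf{Independence of $\mathcal F_t$.}
Take the vectors of $\mathcal F_t$ as columns. Choose a set $I\subseteq\Omega_n$ of $\nu$ rows that gives a nonsingular matrix $M(X)$. Its determinant has degree at most $t(\ell-1)$.

Fix $x\in\F_q^*$. As a function of $\tau\in\Omega_n$, the value $p(\tau x)$ is a linear combination of $\tau,\dots,\tau^a$. So for $i<t$, the vector $(\tau^ip(\tau x))_\tau$ is a combination of the constant columns. Column operations therefore turn the first $t$ columns of $M(x)$ into $(\tau^if(\tau x))_{\tau\in I}$. These columns are supported on
\[
c(x):=|\{\tau\in I:f(\tau x)\ne0\}|
\]
rows, so $M(x)$ has corank at least $t-c(x)$.

We have $\sum_{x\in A}c(x)=\nu w_A$. By (F1), $\det M$ has at least $\max\{0,tn-\nu w_A\}$ roots in $A$, counted with multiplicity. Summing over the cosets gives $t(\ell-1)\ge tN-\sum_A\min\{tn,\nu w_A\}$. That is,
\begin{equation}\label{eq:sum}
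L\le\sum_A\min\Big\{n,\ \frac{\nu w_A}{t}\Big\}.
\end{equation}

\medskip\noindent\textbf{Dependence of $\mathcal F_{t+1}$.}
There are $\Gamma=\sum_{i=0}^t\Gamma_i(X)T^i$ and $P=\sum_{j=1}^{t+a}P_j(X)T^j$, not both zero, with
\[
\Gamma(\tau,X)\,g(\tau X)=P(\tau,X)\qquad\text{for all }\tau\in\Omega_n.
\]
We may take the $\Gamma_i$ and $P_j$ to be polynomials with no common factor.

Fix a coset $A$ and a point $x\in A$. The polynomial $\Gamma(T,x)$ is nonzero. Otherwise $P(T,x)/T$, whose degree is at most $t+a-1<n$, would vanish on $\Omega_n$. Then $X-x$ would divide all the $\Gamma_i$ and $P_j$.

Adding $\Gamma(\tau,x)p(\tau x)$ to both sides of the relation gives
\[
\Gamma(\tau,x)f(\tau x)=\tau B(\tau)\qquad\text{for all }\tau\in\Omega_n,
\]
where $B\in\F_q[T]$ has degree at most $t+a-1$. There are two cases.
\begin{itemize}
\item If $B=0$, then $w_A\le\deg\Gamma(T,x)\le t$. Hence $\nu w_A/t=2w_A+(a-1)w_A/t\le2w_A+a-1$.
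\item If $B\ne0$, then $w_A\ge n-(t+a-1)$. Hence $2w_A+a-1\ge2n-\nu\ge n$.
\end{itemize}
In both cases the term of $A$ in \eqref{eq:sum} is at most $2w_A+a-1$. The term is zero when $w_A=0$. Summing proves the theorem.
\end{proof}

\subsection{Bound on the minimum distance}

\begin{theorem}\label{thm:one}
Every $(r,\delta)$ QTB code, with $n=r+\delta-1$, satisfies
\[
d\ge\max\left\{\frac12\Big(L-\frac{(\delta-2)N}{n}\Big),\ \frac{\delta}{3\delta-2}\,L\right\}.
\]
\end{theorem}

\begin{proof}
Let $f\in C\setminus C^\perp$, and let $g$ be the part of $f$ with exponents outside $S_+$. Then $g\ne0$ and $\deg g<\ell$. Theorem~\ref{thm:gap} with $a=\delta-1$ gives $L\le2|f|+(\delta-2)\mu$. Clearly $\mu\le N/n$, and $\mu\le|f|/\delta$ by Lemma~\ref{lem:local}.
\end{proof}

\section{\texorpdfstring{$h$}{h}-level Quantum Tamo--Barg codes}

Throughout this section $n=n_h$ and $a=\delta_1-1$. The condition $r_h\ge\delta_1$ says that $a+\delta_h\le n$.

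\subsection{Asymptotically tight bound}

\begin{theorem}\label{thm:add}
Every $h$-level QTB code satisfies
\[
d\ge\max\left\{\frac12\Big(L-\frac{(\delta_1-2)N}{n_h}\Big),\ \frac{\delta_h+1}{2(\delta_1+\delta_h-1)}\,L\right\}.
\]
In particular, $\rho\ge(1-R)/4-\delta_1/n_h$.
\end{theorem}

\begin{proof}
Let $f\in C\setminus C^\perp$ have weight $w$ and be nonzero on $\mu$ cosets of $\Omega_n$. We must show that
\begin{equation}\label{eq:two}
L\le2w+\frac{(a-1)N}{n}\qquad\text{and}\qquad L\le2w+\frac{2(a-1)w}{\delta_h+1}.
\end{equation}
Let $g$ be the part of $f$ with exponents outside $\{1,\dots,a\}+n\Z$. This set contains $S_+$, so $\deg g<\ell$.

If $g\ne0$, Theorem~\ref{thm:gap} gives $L\le2w+(a-1)\mu$. Now \eqref{eq:two} follows from $\mu\le N/n$ and $\mu\le w/\delta_h\le2w/(\delta_h+1)$.

If $g=0$, each function $\tau\mapsto f(\tau x)$ on $\Omega_n$ is $\tau$ times a polynomial of degree less than $a$. So $w\ge(n-a+1)\mu$. By Lemma~\ref{lem:local}, $2w\ge(n-a+1)L/n$, which is the same as $L\le2w+(a-1)L/n$. Now \eqref{eq:two} follows from $L\le N$ and $L/n\le2w/(n-a+1)\le2w/(\delta_h+1)$.

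The last claim follows from the first bound and \eqref{eq:rate}.
\end{proof}

\begin{remark}\label{rem:compare}
The bound of \cite[Theorem 5.10 and Corollary 6.10]{GKT} is $\beta_hN$. Here $\beta_0=L/N$, and $\beta_l$ is the smaller root of
\[
(1-\beta_ln_l/r_l)\big(1-(\delta_l-1)\beta_l\big)=1-\beta_{l-1}.
\]
Both factors are positive, so $\beta_{l-1}>\beta_l\big(1+(\delta_l-1)(1-\beta_l)\big)$.

Let $\delta_1\ge3$. Then $N\ge5$ and $\beta_0\le3/5$, which forces $\beta_1<1/3$. Hence $\beta_1<\frac{3}{2\delta_1+1}\beta_0\le\frac{\delta_1}{3\delta_1-2}\beta_0$. For $h\ge2$ we get
\[
\beta_h<\tfrac35\beta_1<\frac{3}{2(\delta_1+1)}\beta_0\le\frac{\delta_h+1}{2(\delta_1+\delta_h-1)}\beta_0.
\]
So Theorems~\ref{thm:one} and \ref{thm:add} are strictly stronger. For $\delta_1=2$, the hypotheses of \cite{GKT} allow only a single, prime, group size. Their bound is then that of \cite{GG}, and it can exceed ours.
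\end{remark}

\subsection{A bound for all rates}

\begin{theorem}\label{thm:mult}
Every $h$-level QTB code satisfies $d\ge L/14$.
\end{theorem}

\begin{proof}
Two levels with the same group size have the same parameters, so we may assume that $n_1>\dots>n_h$. Suppose that some $f\in C\setminus C^\perp$ has weight $w<L/14$. Theorem~\ref{thm:add} gives $7(\delta_h+1)<a+\delta_h\le n$. Hence $h\ge2$ and $\delta_h<n/7$. Put
\[
\kappa=n-\delta_h+2,\qquad W=\frac{2nw}{\kappa}.
\]
Then $6n/7<\kappa\le n$, and so
\begin{equation}\label{eq:W}
w\le W<L/6.
\end{equation}

\medskip\noindent\textbf{Step 1: a series in two variables.}
Let $\mathcal T$ be the union of $\Omega_n$ and one other coset of $\Omega_n$ inside $\Omega_{n_{h-1}}$. For $e\in S_+$, let $i\in\{1,\dots,a\}$ be its residue modulo $n$. We define a polynomial $\pi_e(T)$ with $\pi_e(\tau)=\tau^e$ for all $\tau\in\mathcal T$.
\begin{itemize}
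\item If $e\in S_{l,+}$ for some $l<h$, take $\pi_e=T^i$.
\item Otherwise $i<\delta_h$. The function $\tau^{e-i}$ is constant on each of the two cosets, and $\tau^n$ separates them. So we can take $\pi_e=T^i(c+c'T^n)$ with $c,c'\in\F_q$.
\end{itemize}
All exponents $e\ge\ell$ of $f$ lie in $S_+$. Summing over them, define
\[
H(T,X)=\sum_{e\ge\ell}f_e\,\pi_e(T)\,X^{e-N}.
\]
Expanding $1/(X^N-1)$ in powers of $X^{-1}$ shows that
\begin{equation}\label{eq:H}
\frac{f(\tau X)}{X^N-1}=H(\tau,X)+O(X^{-L})\qquad\text{for all }\tau\in\mathcal T.
\end{equation}

For $\gamma\in\F_q^*$ write $F^\gamma(T,X)=F(\gamma^{-1}T,\gamma X)$. Put
\[
J_l=\{1,\dots,\delta_l-1\}\cup\{n+1,\dots,n+\delta_h-1\}.
\]
The $T$-exponents of $H$ lie in $J_1$, and $H^\gamma=H$ for $\gamma\in\Omega_n$. If $2\le l\le h$ and $\gamma\in\Omega_{n_{l-1}}$, then $\gamma$ fixes each term of $H$ with $e\in S_{v,+}$ for some $v<l$. So in this case the $T$-exponents of $H-H^\gamma$ lie in $J_l$.

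\medskip\noindent\textbf{Step 2: a rational approximation.}
The set $E=\{(\tau,x)\in\mathcal T\times\F_q^*:f(\tau x)\ne0\}$ has $2nw=\kappa W$ points. A \emph{locator} is a nonzero polynomial $\Gamma$ that vanishes on $E$ and has $\deg_T\Gamma<\kappa$ and $\deg_X\Gamma\le5W$.

Let $\Gamma$ be a locator of $X$-degree $D$. For $\tau\in\mathcal T$, the function $\Gamma(\tau,X)f(\tau X)/(X^N-1)$ is a polynomial. By \eqref{eq:H}, for $0<j<L-D$ the coefficient of $X^{-j}$ in $\Gamma H$ vanishes at all $2n$ points of $\mathcal T$. Its $T$-exponents lie in $\{1,\dots,2n\}$, so this coefficient is zero. Therefore
\[
H=P/\Gamma+O(X^{-L}),
\]
where $P$ is the polynomial part of $\Gamma H$.

By (F3) there is a locator of $X$-degree at most $W$. Let $\Phi$ be the resulting rational function, and write $\Phi=P_0/\Gamma_0$ in lowest terms. Then $\deg_X\Gamma_0\le W$. By (F2) and \eqref{eq:W}, every locator gives the same function $\Phi$. So \emph{$\Gamma_0$ divides every locator}. Applying (F3) with $u=\kappa/5$ and $v=5W$ now shows that
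\begin{equation}\label{eq:t}
\deg_T\Gamma_0<\kappa/5\le n/5.
\end{equation}

Moreover, \emph{$\Gamma_0$ is itself a locator}. The series $\Gamma_0H-P_0$ is $O(X^{W-L})$, and its coefficients are polynomials in $T$. So for $\tau\in\mathcal T$,
\[
\frac{\Gamma_0(\tau,X)f(\tau X)}{X^N-1}-P_0(\tau,X)=O(X^{W-L}).
\]
The left side has a denominator of degree at most $w<L-W$, so it is zero by (F2). Thus $\Gamma_0$ vanishes on $E$.

Let $\mathcal P$ be the set of proper factors of $\Gamma_0$, up to scalars. It is not empty. Otherwise $\Gamma_0$ would be a polynomial in $X$ that vanishes on every coset of $\Omega_n$ meeting the support of $f$, and Lemma~\ref{lem:local} would give $W\ge L/2$.

Say that $\mathcal P$ is \emph{$l$-stable} if it is preserved by $F\mapsto F^\gamma$ for all $\gamma\in\Omega_{n_l}$. For $\gamma\in\Omega_n$ we have $H^\gamma=H$, and so $\Phi^\gamma=\Phi$ by (F2). Hence $\mathcal P$ is $h$-stable. From now on, let $l$ be the least index for which $\mathcal P$ is $l$-stable.

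\medskip\noindent\textbf{Step 3: every member of $\mathcal P$ has slope at most $\eta:=5W/(4\delta_l)$.}
Let $\Gamma_*$ be the product of one $\Omega_{n_l}$-orbit in $\mathcal P$. It divides $\Gamma_0$. Put $t_*=\deg_T\Gamma_*$, and let $z$ be the number of points of $E$ at which $\Gamma_*$ vanishes.

Fix $\tau\in\mathcal T$. By Lemma~\ref{lem:local}, the points $x$ with $(\tau,x)\in E$ lie in at most $w/\delta_l$ cosets $x_0\Omega_{n_l}$. For $\gamma\in\Omega_{n_l}$, the value $\Gamma_*(\tau,\gamma x_0)$ is a nonzero multiple of $\Gamma_*(\gamma\tau,x_0)$. Also $\Gamma_*(T,x_0)\ne0$, because $X-x_0$ does not divide $\Gamma_*$. So each such coset contains at most $t_*$ zeros of $\Gamma_*(\tau,X)$. Summing over $\tau$ gives $z\le\kappa Wt_*/\delta_l$. Trivially, also $z\le\kappa W$.

By (F3), some nonzero $G$ with $\deg_TG<4\kappa/5$ and $\deg_XG\le5z/(4\kappa)$ vanishes at these $z$ points. By \eqref{eq:t}, the polynomial $G\Gamma_0/\Gamma_*$ is a locator. It is therefore divisible by $\Gamma_0$, so $\Gamma_*$ divides $G$. Hence $\deg_X\Gamma_*\le\eta t_*$. All members of the orbit have the same degrees, and the claim follows.

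\medskip\noindent\textbf{Step 4: the contradiction.}
Suppose first that $\delta_l>3n/5$. Since $P_0$ is the polynomial part of $\Gamma_0H$, it is divisible by $T$. So $\Phi/T$ has denominator $\Gamma_0$. Apply Lemma~\ref{lem:res} to $H/T$ with $b=n+\delta_h-1<8n/7$. This gives $L\le2W+\frac{50}{21}W$, contrary to \eqref{eq:W}.

So $\delta_l\le3n/5$. If $l\ge2$, take any $\gamma\in\Omega_{n_{l-1}}$ and put $K=H-H^\gamma$ and $\Psi=\Phi-\Phi^\gamma$. If $l=1$, put $\gamma=1$, $K=H$ and $\Psi=\Phi$. In both cases the $T$-exponents of $K$ lie in $J_l$, so
\[
K=TK_1+T^{n+1}K_2\qquad\text{with }\deg_TK_1,\ \deg_TK_2<\delta_l.
\]
Put $\Lambda=\Gamma_0\Gamma_0^\gamma$ and $D=\deg_X\Lambda\le2W$. Then $\Lambda\Psi$ is a polynomial, and $\Lambda K=\Lambda\Psi+O(X^{D-L})$.

By \eqref{eq:t}, the $T$-exponents of $T\Lambda K_1$ are at most $n$. Those of $T^{n+1}\Lambda K_2$ exceed $n$. So the two summands cannot cancel, and each $\Lambda K_i$ equals its polynomial part up to $O(X^{D-L})$. Dividing by $\Lambda$, we get
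\[
K_i=\Psi_i+O(X^{-L}),\qquad\Psi=T\Psi_1+T^{n+1}\Psi_2,
\]
where $\Psi_1$ and $\Psi_2$ are rational functions whose denominators divide $\Lambda$.

All proper factors of $\Lambda$ have slope at most $\eta$. If the denominator of some $\Psi_i$ had a proper factor, Lemma~\ref{lem:res} would give $L\le4W+\delta_l\eta=\frac{21}{4}W$, contrary to \eqref{eq:W}. Hence $\Psi\in\F_q(X)[T]$.

For $l=1$, this says that $\mathcal P$ is empty, which is false. For $l\ge2$, it says that $\Gamma_0$ and $\Gamma_0^\gamma$ have the same proper factors. Since $\gamma\in\Omega_{n_{l-1}}$ was arbitrary, $\mathcal P$ is $(l-1)$-stable. This contradicts the choice of $l$.
\end{proof}

\section{Upper bounds for folded and unfolded codes}\label{sec:upper}

In this section $m=N/n_1$. By Lemma~\ref{lem:dual}, a word of $C$ lies outside $C^\perp$ as soon as it has an exponent $e\ge L$ with $e\notin S_+$.

\subsection{Groups of even size}

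\begin{lemma}\label{lem:word}
Assume that $2\ell\ge q+n_1$. Let $M\mid n_1$, $0\le u<M$ and $0\le c<n_1$. Suppose that $c\notin S_+\cup S_-$, and that $c+vn_1/M\in S_+$ for $1\le v\le u$. Then for every $s\mid m$,
\[
d_s\le\Big(1-\frac uM\Big)\frac{L+(s+1)n_1}{s}.
\]
\end{lemma}

\begin{proof}
Let $k$ be the largest integer with $c+kn_1<\ell$. Then $0\le k<m$ and $n_1(m-k)<L+2n_1$. Put $\zeta=\xi^{N/M}$ and $G(Y)=\prod_{0\le i<k}(Y-\xi^{in_1})$. Choose a polynomial $\theta$ with $\theta(\xi^{in_1})=\xi^{-in_1/M}$ for $0\le i<m$. Define
\[
f(X)=X^cG(X^{n_1})\prod_{v=0}^{u-1}\Big(1-\zeta^{-v}X^{n_1/M}\theta(X^{n_1})\Big)\bmod(X^N-1).
\]
Then $f$ is the sum of $X^cG(X^{n_1})$ and terms with exponents in $S_+$, so $f\in C$. Its exponent $c+kn_1$ is at least $\ell-n_1\ge L$, so $f\notin C^\perp$.

Write $x=\xi^{i+jm}$ with $0\le i<m$ and $0\le j<n_1$. Then $x^{n_1/M}\theta(x^{n_1})=\zeta^j$. Hence $f(x)\ne0$ exactly when $i\ge k$ and $(j\bmod M)\ge u$. Since $s\mid m$, these positions meet $(1-u/M)\,n_1\lceil(m-k)/s\rceil$ blocks. The bound follows from $\lceil(m-k)/s\rceil\le(m-k+s-1)/s$.
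\end{proof}

Taking $M=1$ and $u=c=0$ shows that $d\le L+2n_1$ whenever $2\ell\ge q+n_1$. So in that range Theorem~\ref{thm:mult} gives the correct order of magnitude once $L\ge n_1$.

\begin{theorem}\label{thm:even}
Suppose that $n_1$ is even, $n_h\ge4\delta_1$ and $2\ell\ge q+n_1$. If $h\ge2$, suppose also that $\delta_1>\delta_2$. Then for every folding parameter $s$, including $s=1$,
\[
\frac{1-R}{4}-\frac{\delta_1}{n_h}\ \le\ \rho_s\ \le\ \frac{1-R}{4}+\frac{(s+1)n_1}{N}.
\]
\end{theorem}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:add} and $\rho_s\ge\rho$.

For the upper bound, take $M=2$, $u=1$ and $c=\delta_1-1+n_1/2$. Then $c+n_1/2\in S_{1,+}$. If $n_1/n_l$ is odd, the residue of $c$ modulo $n_l$ is $\delta_1-1+n_l/2$. If $n_1/n_l$ is even, then $l\ge2$ and the residue is $\delta_1-1$. In both cases the residue lies between $\delta_l$ and $n_l-\delta_l$. So $c\notin S_+\cup S_-$. Lemma~\ref{lem:word} gives $\rho_s\le(L+(s+1)n_1)/(2N)$, and \eqref{eq:rate} completes the proof.
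\end{proof}

\begin{remark}
The summary in \cite[Table 1]{GKT} lists relative distance $(1-R)/2-O(\sqrt{\delta_1/r_h})$ for folded $h$-level codes. Theorem~\ref{thm:even} shows that this entry cannot hold in general when $n_1$ is even. The theorem proved there for these codes \cite[Theorem 8.4]{GKT} is a different statement, and it is not contradicted.
\end{remark}

\begin{example}
The one-level constant $1/3$ fails for two levels. Take $(r_1,\delta_1)=(32,5)$ and $(r_2,\delta_2)=(5,2)$, so that $n_1=36$ and $n_2=6$. Then $22\notin S_+\cup S_-$, while $31,40,49\in S_+$. Lemma~\ref{lem:word} with $M=4$, $u=3$ and $c=22$ gives $d\le L/4+18$ whenever $2\ell\ge q+36$.
\end{example}

\subsection{Codes attaining the lower bound}

In the next two propositions, Dirichlet's theorem supplies infinitely many primes $q$ with the required congruence.

\begin{proposition}\label{prop:tight1}
Let $h=1$, $\delta\ge2$ and $b\ge2\delta-1$. Let $n=n_1$ be a multiple of $b$ with $n\ge4b$. Suppose that $m\equiv1\pmod n$ and $m>1$. The code with $L=(2b-\delta+2)m-b-1$ satisfies
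\[
d\le(b-\delta+2)m=\frac12\Big(L-\frac{(\delta-2)N}{n}\Big)+\frac{b+1}{2}.
\]
\end{proposition}

\begin{proof}
Note that $1\le L\le N/2$, so $\ell$ is admissible. Let $B(U)$ be a divisor of $U^b-1$ of degree $\delta-2$, and put
\[
f(X)=X^{b+1}B(X^m)\sum_{j=0}^{n/b-1}X^{jbm}.
\]
Its exponents have the form $b+1+(jb+i)m$ with $0\le i\le\delta-2$. They are less than $N$, and are congruent to $(j+1)b+i+1$ modulo $n$. For $j=n/b-1$ they lie in $S_+$. For smaller $j$ their residues lie between $b+1$ and $n-\delta$, so they avoid $S_+\cup S_-$. The largest exponent of this second kind is $N-L=\ell-1\ge L$. Hence $f\in C\setminus C^\perp$.

As $x$ runs over $\F_q^*$, the power $U=x^m$ takes each value in $\Omega_n$ exactly $m$ times. We have $f(x)\ne0$ exactly when $U^b=1$ and $B(U)\ne0$. So $|f|=(b-\delta+2)m$.
\end{proof}

For $b=2\delta-1$, this gives $d/L\le\frac{\delta+1}{3\delta}+o(1)$ as $N\to\infty$. Together with Theorem~\ref{thm:one}, it shows that the infimum of $d/L$ over all one-level codes is exactly $1/3$.

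\begin{proposition}\label{prop:tight2}
Let $e\ge3$ and $b\ge6$. Take two levels with $n_2=be$, $\delta_2=2$, $n_1=(b-1)n_2$ and $\delta_1=e+2$. Suppose that $m\equiv1\pmod b$ and $m>1$. Put $c=(2b-1)e+1$. The code with $L=3N/b-c$ satisfies
\[
d\le\frac Nb=\frac12\Big(L-\frac{(\delta_1-2)N}{n_2}\Big)+\frac c2.
\]
\end{proposition}

\begin{proof}
Put $\sigma=N/b$. Then $\sigma>c$ and $\sigma\equiv(b-1)e\pmod{n_1}$, and again $1\le L\le N/2$. The word $f=\sum_{j=0}^{b-1}X^{c+j\sigma}$ is nonzero exactly on $\Omega_\sigma$.

All exponents of $f$ are $\equiv e+1\pmod{(b-1)e}$. They avoid $-S_{2,+}$ because $e\ge3$, and they avoid $-S_{1,+}$ because $2e+2<(b-1)e$. The largest is $\equiv1\pmod{n_2}$ and the second largest is $\equiv e+1\pmod{n_1}$, so both lie in $S_+$. The third largest equals $N-L=\ell-1$. It is $\equiv2e+1\pmod{n_2}$, so it does not lie in $S_+$. Hence $f\in C\setminus C^\perp$.
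\end{proof}

\subsection{Groups of prime size}

The words above use proper subgroups of $\Omega_{n_1}$. For groups of prime size we use the trace instead. This adapts an example of Ben-Sasson, Goldberg, Kopparty and Saraf \cite{BGKS} from proximity testing.

\begin{proposition}\label{prop:prime}
Let $a=\delta-1$ be a power of two, and let $n$ be a prime with $n\equiv-1\pmod{8\cdot a!}$. There is an infinite family of one-level codes in characteristic two, with group size $n$, for which
\[
\frac LN\to\frac13\Big(1-\frac1{4a}\Big)\qquad\text{and}\qquad\rho\le\frac16+o(1).
\]
\end{proposition}

\begin{proof}
By quadratic reciprocity, $2$ and $1,\dots,a$ are squares modulo $n$, while $-1$ is not. So $S_-$ contains no square modulo $n$.

Let $Q=2^b$ with $3n\mid Q-1$, and put $q=Q^{6a}$. Since $N/(Q-1)\equiv6a\pmod{3n}$, the number $u=N/(3(Q-1))$ is an integer, and $u\equiv2a\pmod n$. Define
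\[
f(X)=\big(1+X^{N/3}+X^{2N/3}\big)\sum_{i=1}^{b}X^{uQ/2^i},
\qquad
\ell-1=\frac{2N}{3}+\frac{uQ}{4a}.
\]
The exponents with index $i$ are $\equiv2a\cdot2^{-i}\pmod n$. They are squares, so they avoid $S_-$. Those that are at least $\ell$ have $2^i\le2a$, so they lie in $S_+$. The exponent $\ell-1\ge L$ is $\equiv(n+1)/2\pmod n$, so it does not lie in $S_+$. Hence $f\in C\setminus C^\perp$.

The first factor of $f$ is the indicator function of $\Omega_{N/3}$. On this subgroup, $x^u$ takes each value in $\F_Q^*$ exactly $u$ times, and the second factor is the trace of $x^u$ from $\F_Q$ to $\F_2$. So $|f|=uQ/2$, while $L=N/3-uQ/(4a)$. Now let $Q\to\infty$.
\end{proof}

These codes have $d/L\le\frac{2a}{4a-1}+o(1)$, and this ratio tends to $1/2$ as $a$ grows. For $\delta=2$, the bound of \cite{GG} on $\rho$ tends to $1-\sqrt{1-L/N}$ as the prime $n$ grows. For $\delta=5$, the codes above have $L/N\to5/16$, and $1/6<1-\sqrt{11/16}$. So that bound fails for $\delta=5$, for arbitrarily large primes $n$.

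\section{Discussion and Conclusions}

The factor lost at each level in the earlier analysis came from the proof and not from the codes. When $\delta_1/r_h$ is small, hierarchical QTB codes have relative distance at least about $(1-R)/4$, however many levels they have and over any admissible field.

The upper bounds show that, in the worst case, the remaining factor of two to the quantum Singleton bound belongs to the construction. For groups of even size, folding does not remove it. Explicit hierarchical codes that approach the Singleton bound for all group sizes will therefore need a different construction.

\end{document}
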